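\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\lk}{\mathrm{link}}

\title{The embedding problem between right-angled Coxeter groups is undecidable in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a three-dimensional right-angled Coxeter group $C(\Psi)$ such that no algorithm decides, given a finite simplicial graph $\Phi$, whether $C(\Phi)$ is isomorphic to a subgroup of $C(\Psi)$. The problem is in fact $\Sigma^0_2$-complete, and it remains so when $C(\Phi)$ is required to be two-dimensional and hyperbolic. Together with Genevois' algorithm for two-dimensional targets, this determines exactly in which dimensions the embedding problem between right-angled Coxeter groups can be solved.
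\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{embedding problem} for a class of groups asks for an algorithm which takes two groups in the class and decides whether the first is isomorphic to a subgroup of the second. For right-angled Artin groups, such an algorithm exists in dimension two, by work of Kim and Koberda \cite{KK} and Casals-Ruiz \cite{CR}, and the general case is open; see \cite{AGH} for recent progress. This article settles the problem for right-angled Coxeter groups.

To a simplicial graph $\Gamma$ is associated the right-angled Coxeter group
$$C(\Gamma)= \langle V(\Gamma) \mid v^2=1 \text{ for } v \in V(\Gamma), \ uv=vu \text{ for } \{u,v\} \in E(\Gamma) \rangle.$$
By its \emph{dimension} we mean the dimension of its usual CAT(0) cube complex $X(\Gamma)$, which is the maximal size of a clique in $\Gamma$. Genevois \cite[Theorem 1.1]{Gen} solved the embedding problem for groups of dimension at most two, and asked what happens from dimension three onwards. (Finite-index embeddings in dimension two are treated in \cite{Gen} and in the earlier article \cite{DL} of Dani and Levcovitz.) Our main result shows that his theorem fails in the very next dimension, even if the target is fixed.

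\begin{thm}\label{thm:Main}
There exists a finite simplicial graph $\Psi$, with $C(\Psi)$ of dimension three, such that no algorithm decides, given a finite simplicial graph $\Phi$, whether $C(\Phi)$ is isomorphic to a subgroup of $C(\Psi)$. More precisely, this problem is $\Sigma^0_2$-complete, and it remains so when restricted to graphs $\Phi$ of girth $\geq 5$.
\end{thm}

When $\Phi$ has girth $\geq 5$, the group $C(\Phi)$ is hyperbolic and has dimension at most two. Being $\Sigma^0_2$-complete is the worst that can happen, since embeddability is expressed by the sentence ``there exists a morphism such that every non-trivial element has a non-trivial image''. It means that the problem cannot be solved even with an oracle for the halting problem. Both dimensions in Theorem \ref{thm:Main} are optimal:

\begin{cor}\label{cor:Dim}
Let $p,q \geq 1$. The problem of deciding whether a right-angled Coxeter group of dimension $\leq p$ embeds into a right-angled Coxeter group of dimension $\leq q$ is solvable if and only if $p=1$ or $q \leq 2$.
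\end{cor}

The algorithm of \cite{Gen} relies on a quantitative statement: if an embedding exists, then there is one sending the generators into a ball of explicit radius. This has no analogue in dimension three.

\begin{cor}\label{cor:Radius}
Let $\Psi$ be given by Theorem \ref{thm:Main}. There is no computable function $R$ such that, whenever $C(\Phi)$ embeds into $C(\Psi)$, some embedding sends the generators of $C(\Phi)$ into the ball of radius $R(\# V(\Phi))$ centred at $1$.
\end{cor}

\paragraph{First step towards Theorem \ref{thm:Main}: mazes.} We begin by encoding computations into graphs which we call \emph{mazes}. The vertices of a maze are the elements of a free product $F$ of four copies of $\Z/2\Z$, and its edges are described by finitely many rules. A computation halts exactly when a certain component of the maze contains a cycle. The starting point is Conway's simulation of register machines by Collatz-like functions \cite{Conway}, which was related to the class $\Pi^0_2$ by Kurtz and Simon \cite{KS}.

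\paragraph{Second step: subgroups generated by involutions.} Next, we realise a maze inside the Schreier graph of a subgroup $H$ of a two-dimensional group $C(\Lambda)$. The subgroup $H$ is a free product of groups of order two, each generated by a product of two commuting reflections. Cycles in the maze correspond to non-trivial intersections of $H$ with conjugates of a fixed subgroup $\langle T \rangle$, where $T \subset V(\Lambda)$.

The closest earlier work is Kazachkov's recent construction \cite{Kaz} of a finitely generated free subgroup with undecidable membership problem in the right-angled Artin group of a pentagon. The mechanism of this step is the one found there: diagonal subgroups of direct products are used to match cosets (an idea going back to Mihailova \cite{Mih}), computations become paths labelled by $T$, and an extra generator centralising $\langle T \rangle$ detects the outcome. Our subgroup must in addition be generated by involutions, which is why we work with mazes rather than with pairs of arithmetic progressions.

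\paragraph{Third step: rigidity.} So far, we only have undecidable questions about a given subgroup. This cannot be enough, because $C(\Lambda)$ is two-dimensional and so has a solvable embedding problem. The main point is to enlarge both $H$ and $C(\Lambda)$ in such a way that every embedding between the larger groups restricts, up to conjugation, to the inclusion of $H$. We construct a graph $\Theta$ such that $C(\Theta)$ has only one embedding into the target up to conjugation, and we use copies of $\Theta$ as a scaffolding which holds the generators of $H$ in place. Holding a product of two reflections requires a third reflection commuting with both, and this is where dimension three appears. One copy of $\Theta$ is left free to slide along a line, and its position is the input of the computation.

\paragraph{Organisation of the article.} Section \ref{section:Prelim} collects standard facts. The first two steps are carried out in Sections \ref{section:Mazes} and \ref{section:Subgroups}. The graph $\Theta$ is constructed in Section \ref{section:Rigid}, and Theorem~\ref{thm:Main} and its corollaries are proved in Section \ref{section:Embedding}. Section \ref{section:Q} lists some questions which remain open.

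\section{Preliminaries on right-angled Coxeter groups}\label{section:Prelim}

Throughout this section, $\Gamma$ is a simplicial graph. We identify a set of vertices with the subgraph it induces.

\paragraph{Subgroups and involutions.} We use the following facts freely; see \cite{Davis, Green}. For $S \subset V(\Gamma)$, the subgroup $\langle S \rangle$ is naturally isomorphic to $C(S)$, and $\langle S \rangle \cap \langle S' \rangle = \langle S \cap S' \rangle$. The centraliser of a vertex $v$ is $\langle \st(v) \rangle$. Hence the centraliser of a pair of distinct non-adjacent vertices is generated by their common neighbours. Every finite subgroup is conjugate into $\langle K \rangle$ for some clique $K$.

In particular, an involution is conjugate to the product of the vertices of a non-empty clique. This clique can be read in the abelianisation, and we call it the \emph{type} of the involution. Two commuting involutions generate a finite subgroup, hence:

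\begin{fact}\label{fact:Types}
Two distinct commuting involutions have distinct types, and the union of their types is a clique.
\end{fact}

\paragraph{Hyperplanes.} We refer to \cite[Section 2]{Gen} for the geometry of $X(\Gamma)$, whose one-skeleton is the Cayley graph of $C(\Gamma)$. All the edges dual to a hyperplane $J$ have the same label. If $J$ is dual to the edge $(g,gv)$, then its carrier $N(J)$ is convex with vertex-set $g \langle \st(v) \rangle$, and $gvg^{-1}$ is the \emph{reflection} along $J$. Transverse hyperplanes have adjacent labels. The hyperplanes of two distinct commuting reflections are transverse, since these reflections are simultaneously conjugate to two adjacent vertices. Finally, we need two properties of convex subcomplexes. If two of them are disjoint, then every hyperplane crossing a shortest path between them separates them. If finitely many of them pairwise intersect, then they have a common vertex (the \emph{Helly property}).

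\paragraph{Semidirect decompositions.} Fix $U \subset V(\Gamma)$. For every vertex $v \notin U$, set $P_v = \langle \lk(v) \cap U \rangle$. Let $\widetilde{\Gamma}$ be the graph whose vertices are the symbols $g \cdot v$ with $g \in \langle U \rangle$ and $v \notin U$, where
$$g \cdot v = g' \cdot v' \quad \text{if and only if} \quad v=v' \text{ and } gP_v=g'P_v,$$
and whose edges are the pairs $\{g \cdot v, g \cdot v'\}$ with $v$ and $v'$ adjacent in $\Gamma$. We call $v$ the \emph{label} of $g \cdot v$. The group $\langle U \rangle$ acts on $\widetilde{\Gamma}$ by left multiplication. The next lemma is well known; see \cite{BD} for a more general statement.

\begin{lemma}\label{lem:Semidirect}
The map $g \cdot v \mapsto gvg^{-1}$ and the inclusion of $\langle U \rangle$ induce an isomorphism $C(\widetilde{\Gamma}) \rtimes \langle U \rangle \to C(\Gamma)$.
\end{lemma}

\begin{proof}
The relations of the semidirect product hold in $C(\Gamma)$, so we get a morphism. Conversely, the assignment $u \mapsto u$ for $u \in U$ and $v \mapsto 1 \cdot v$ for $v \notin U$ respects the relations of $C(\Gamma)$. The two morphisms are inverse to each other on generators.
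\end{proof}

\section{Mazes}\label{section:Mazes}

Let $A=\{a_1,a_2,a_3,a_4\}$ be a graph without edges. Set $F=C(A)$, $D_1= \langle a_1,a_2 \rangle$ and $D_2= \langle a_3,a_4 \rangle$, so that $F=D_1 \ast D_2$.

\begin{definition}
A \emph{rule} consists of a \emph{side} (left or right), a finite graph $E$ without edges, a vertex $e \in E$, an injective morphism $\lambda : C(E) \to F$, and an element $g \in F$. For $c \in C(E)$, set $\omega(c)= \lambda(c)g$ if the side is right, and $\omega(c)=(\lambda(c)g)^{-1}$ if the side is left. The \emph{edges} of the rule are the pairs $\{\omega(c), \omega(ce)\}$.

A \emph{maze} is a finite sequence of rules. We view it as a graph with vertex-set $F$, in which the edges of the $i$th rule are labelled by $i$. Its \emph{shape} is the sequence of the sides and of the cardinalities $\#E$ of its rules.
\end{definition}

A maze has no loops, and each vertex belongs to at most one edge with a given label. Two edges with different labels may have the same endpoints, in which case they form a cycle.

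Fix a standard enumeration $(\varphi_\nu)_{\nu \geq 0}$ of the partial computable functions. The goal of this section is the following proposition.

\begin{prop}\label{prop:Mazes}
There exist $u_0 \in F$ and a computable sequence of mazes $(\mathcal{M}_\nu)_{\nu \geq 0}$, all of the same shape, such that:
\begin{itemize}
\item if $\varphi_\nu$ is total, then the component in $\mathcal{M}_\nu$ of every $w \in u_0D_2$ contains a cycle;
\item otherwise, there are infinitely many $w \in u_0D_2$ whose component is a tree.
\end{itemize}
\end{prop}

\subsection{Conway functions and counters}

Our first lemma is a variation on \cite{Conway}.

\begin{lemma}\label{lem:Conway}
There exist an integer $L \geq 1$, integers $\alpha_j,\beta_j$ for $0 \leq j<L$, and computable functions $\alpha, \beta : \mathbb{N} \to \Z$ with the following property. Define $f : \Z \to \Z$ by $f(L\kappa+j)= \alpha_j \kappa+ \beta_j$ for $\kappa \in \Z$ and $0 \leq j<L$. Then the set of the $\kappa \in \Z$ such that $\alpha(\nu) \kappa+ \beta(\nu)$ has an infinite forward orbit under $f$ is empty if $\varphi_\nu$ is total, and infinite otherwise.
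\end{lemma}

\begin{proof}
Fix a register machine which, started at instruction $1$ with $\nu$ and $n$ in its first two registers and $0$ in the others, halts if and only if $\varphi_\nu(n)$ is defined \cite{Minsky}. Each instruction either halts, or increments a register and jumps, or tests a register, decrements it if it is positive, and jumps according to the result of the test.

Choose pairwise distinct primes: $p_s$ for each register $s \geq 1$, $q_i$ for each instruction $i$, and one more prime $p_0$. Let $L$ be the product of all these primes except $p_0$. An integer $k$ \emph{encodes} the configuration with instruction $i$ and register values $(n_s)$ if $k=c q_i \prod_{s \geq 1} p_s^{n_s}$ for some $c \in \Z$ coprime to $L$. The residue $j$ of $k$ modulo $L$ then determines $i$ and which registers vanish. If $i$ is not a halting instruction, a code of the next configuration is obtained by multiplying $k$ by one of $q_{i'}/q_i$, $p_sq_{i'}/q_i$ or $q_{i'}/(p_sq_i)$. This factor depends only on $j$, and its denominator divides both $j$ and $L$. Let $r_j$ be $p_0$ times this factor, and set $r_j=1$ for all the other residues. Then $\alpha_j=r_jL$ and $\beta_j=r_jj$ are integers, and $f(k)=r_jk$ whenever $k \equiv j \pmod L$.

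If the machine halts from a configuration, then the orbit of any of its codes reaches a fixed point. Otherwise the orbit is infinite, because the exponent of $p_0$ increases at each step. Set $\beta(\nu)=q_1p_1^\nu$ and $\alpha(\nu)= \beta(\nu)L/p_2$. Then
$$\alpha(\nu)\kappa+\beta(\nu)= q_1p_1^\nu (1+ \kappa L/p_2)$$
encodes the initial configuration with input $(\nu,n)$, where $n$ is the exponent of $p_2$ in the non-zero integer $1+\kappa L/p_2$. As $L/p_2$ is invertible modulo $p_2^{n+1}$, each $n \geq 0$ is obtained for infinitely many $\kappa$.
\end{proof}

Fix $\nu$, and write $\alpha_\infty= \alpha(\nu)$ and $\beta_\infty= \beta(\nu)$. Consider the \emph{states} $s_0, \star, 0, \ldots, L-1, \infty$ and the following \emph{transitions}:
\begin{center}
\begin{tabular}{ccccl}
from & to & test & displacement & \\ \hline
$\star$ & $\star$ & none & $(-L,1)$ & \\
$j$ & $j$ & none & $(\alpha_j,-1)$ & for $j \in \{0, \ldots, L-1, \infty\}$ \\
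$\star$ & $j$ & $m=j$ & $(\beta_j-j,0)$ & for $j \in \{0, \ldots, L-1\}$ \\
$j$ & $\star$ & $n=0$ & $(0,0)$ & for $j \in \{0, \ldots, L-1, \infty\}$ \\
$s_0$ & $\infty$ & none & $(\beta_\infty,0)$ &
\end{tabular}
\end{center}
Let $\mathcal{G}_\nu$ be the graph whose vertices are the triples $(s,m,n)$, with $s$ a state and $m,n \in \Z$, and whose edges are defined as follows. A transition from $s$ to $s'$ with displacement $(\delta_1,\delta_2)$ gives an edge from $(s,m,n)$ to $(s',m+\delta_1,n+\delta_2)$ for each $(m,n)$ satisfying its test. Components and cycles are understood regardless of orientations.

\begin{lemma}\label{lem:Counters}
The component of $(s_0,0,\kappa)$ in $\mathcal{G}_\nu$ is a tree if and only if the forward orbit of $\alpha_\infty \kappa+ \beta_\infty$ under $f$ is infinite.
\end{lemma}

\begin{proof}
The edges given by the first two rows of the table form pairwise disjoint bi-infinite lines
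$$\ell_k= \{(\star,m,n) \mid m+Ln=k\} \quad \text{and} \quad \ell_{j,k}= \{(j,m,n) \mid m+ \alpha_jn=k\}, \quad k \in \Z.$$
Collapse each line to a point; this does not change which components are trees. In the new graph, every vertex has exactly one outgoing edge. Indeed, if $k=L\kappa'+j$ with $0 \leq j<L$, then the only edge leaving $\ell_k$ goes from $(\star,j,\kappa')$ to $(j,\beta_j,\kappa') \in \ell_{j,f(k)}$. The only edge leaving $\ell_{j,k}$ goes from $(j,k,0)$ to $\ell_k$. And exactly one edge leaves each $(s_0,m,n)$.

In such a graph, every cycle is coherently oriented, and the forward paths from two vertices of the same component eventually merge. So the component of a vertex contains a cycle if and only if its forward path is eventually periodic. The forward path from $(s_0,0,\kappa)$ visits $\ell_{\infty,k}$, where $k= \alpha_\infty \kappa+\beta_\infty$, and then, at every second step, $\ell_k, \ell_{f(k)}, \ell_{f^2(k)}, \ldots$. The lemma follows.
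\end{proof}

\subsection{Drawing mazes in the plane}

Let $a_1,a_3$ act on $\Z$ by $n \mapsto 1-n$, and $a_2,a_4$ by $n \mapsto -1-n$. Then each $D_i$ acts simply transitively on $\Z$, as the group of the even translations and of the maps $n \mapsto c-n$ with $c$ odd. We identify the subset $D_1D_2$ of $F$ with $\Z^2$ by
$$uv \longmapsto (u^{-1}(0),v(0)), \qquad u \in D_1, \ v \in D_2.$$

Fix an even integer $N \geq 2$; congruences below are modulo $N$. For $x \in \Z$, let $x^\circ \in \{0,1\}$ have the parity opposite to that of $x$. Given $(x,y) \in \Z^2$ and an odd integer $d$, a \emph{vertical move from $(x,y)$ of length $d$} is the set of the edges $\{(m,n),(m,n+d)\}$ such that $n \equiv y$ and
\begin{itemize}
\item $m=x$, for a \emph{thin} move;
\item $m \equiv x$ or $m \equiv x^\circ$, for a \emph{thick} move.
\end{itemize}
\emph{Horizontal moves} are defined by exchanging the two coordinates.

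\begin{lemma}\label{lem:Moves}
From a move, one can compute a rule whose edges meeting $D_1D_2$ are exactly the edges of the move. The side of the rule depends only on the direction of the move, and $\#E$ is $2$ for a thin move and $4$ for a thick move.
\end{lemma}

\begin{proof}
Consider a vertical move from $(x,y)=uv$ of length $d$. Let $D_2' \leq D_2$ be generated by $e : n \mapsto 2y+d-n$ and by $n \mapsto 2y+d+N-n$. Let $D_1' \leq D_1$ be trivial if the move is thin, and generated by $m \mapsto x+x^\circ-m$ and $m \mapsto x+x^\circ+N-m$ if it is thick. If $E$ denotes the set of these two or four involutions, then $\langle E \rangle = D_1' \ast D_2'$ is naturally isomorphic to $C(E)$. Take the right rule given by $e$, $\lambda(c)=ucu^{-1}$ and $g=uv$. Its edges are the pairs $\{ucv,ucev\}$ with $c \in D_1' \ast D_2'$.

By the normal form in free products, $ucv \in D_1D_2$ if and only if $c=c_1c_2$ with $c_i \in D_i'$. In this case $ucev \in D_1D_2$ too, and the edge joins $(c_1^{-1}(x),c_2(y))$ to $(c_1^{-1}(x),c_2(y+d))$. Replacing $c_2$ with $c_2e$ does not change the edge, so we can let $c_2$ range over the translations by multiples of $N$. Since the $D_1'$-orbit of $x$ is $\{x\}$ in the thin case and $\{x,x^\circ\}+N\Z$ in the thick case, we obtain exactly the edges of the move.

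The anti-automorphism of $F$ which exchanges $a_1$ with $a_3$ and $a_2$ with $a_4$ swaps the two coordinates of $D_1D_2$, and turns right rules into left rules. This settles the case of horizontal moves.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Mazes}]
Rename the states as distinct even integers and the transitions as distinct odd integers, all in $[2,N)$ for some even $N$. (The integers appearing in tests and displacements are unchanged.) To a transition $\tau$ from $s$ to $s'$ with displacement $(\delta_1,\delta_2)$, we associate four moves:
\begin{enumerate}
\item a horizontal move from $(s,s)$ of length $\tau-s$;
\item a vertical move from $(\tau,s)$ of length $\tau-s$;
\item a horizontal move from $(\tau,\tau)$ of length $s'-\tau+N\delta_1$;
\item a vertical move from $(s',\tau)$ of length $s'-\tau+N\delta_2$.
\end{enumerate}
They are thick, with two exceptions. If the test of $\tau$ is $n=0$, the first move is thin. If the test is $m=j$, the second move is replaced with the thin move of the same length from $(\tau+Nj,s)$. In addition, for each $y \in [0,N)$ distinct from $s_0$, we take two copies of the thin vertical move from $(s_0,y)$ of length $y^\circ-y$. Let $\mathcal{M}_\nu$ be the maze given by Lemma~\ref{lem:Moves} applied to all these moves. As $\nu$ only affects the displacements, the shape of $\mathcal{M}_\nu$ does not depend on $\nu$. Notice that $\Z^2=D_1D_2$ is a union of components of $\mathcal{M}_\nu$.

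Say that a point of $\Z^2$ is \emph{regular} if it is congruent to $(s,s)$ for a state $s$, or to one of $(\tau,s)$, $(\tau,\tau)$, $(s',\tau)$ for a transition $\tau$ from $s$ to $s'$. These congruence classes are pairwise distinct. An edge associated to a transition either joins two regular points, or lies in a row or column congruent to $0$ or $1$, which contains no regular point. The additional edges have no regular endpoint, because no transition ends at $s_0$. So the set of regular points is a union of components.

Identify $(s,m,n)$ with $(s+Nm,s+Nn)$. For a transition $\tau$ from $s$ to $s'$ and a pair $(m,n)$ satisfying its test, the four moves give a path of length four from $(s,m,n)$ to $(s',m+\delta_1,n+\delta_2)$. If the test fails, exactly one edge of this path is missing. Each of the other regular points is interior to exactly one of these complete or broken paths. Thus the graph on the regular points is a subdivision of $\mathcal{G}_\nu$ with some pendant segments attached.

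Let $u_0 \in D_1$ satisfy $u_0^{-1}(0)=s_0$, so that $u_0D_2= \{s_0\} \times \Z$. A point of this column either lies on a double edge, or is $(s_0,0,\kappa)$ for some $\kappa \in \Z$; and every $\kappa$ occurs. We conclude by Lemmas \ref{lem:Conway} and \ref{lem:Counters}.
\end{proof}

\section{From mazes to subgroups}\label{section:Subgroups}

Fix a maze $\mathcal{M}$, and write $E_i,e_i,\lambda_i,g_i,\omega_i$ for the data of its $i$th rule. Let $\Lambda$ be the graph whose vertex-set is the disjoint union of $A$, of a copy $B=\{b_1,\ldots,b_4\}$ of $A$, of the $E_i$, and of a set $T$ containing one vertex $t_i$ for each rule. Its edges are as follows:
\begin{itemize}
\item every vertex of $A$ is adjacent to every vertex of $B$;
\item every vertex of $E_i$ is adjacent to all of $A$ if the $i$th rule is a right rule, and to all of $B$ if it is a left rule;
\item $t_i$ is adjacent to every vertex of $E_i$.
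\end{itemize}
The graph $\Lambda$ is bipartite, and depends only on the shape of $\mathcal{M}$. We identify $F$ with $\langle A \rangle \leq C(\Lambda)$.

\begin{prop}\label{prop:Subgroup}
One can compute from $\mathcal{M}$ elements $u_1, \ldots, u_r \in F$ and pairwise distinct edges $\epsilon_j= \{z_j,z_j'\}$ of $\Lambda$, $1 \leq j \leq r$, such that the subgroup $H \leq C(\Lambda)$ generated by the involutions $h_j=u_jz_jz_j'u_j^{-1}$ satisfies:
\begin{itemize}
\item[(i)] $H= \langle h_1 \rangle \ast \cdots \ast \langle h_r \rangle$;
\item[(ii)] $H \cap F= \{1\}$;
\item[(iii)] for every $w \in F$, $H \cap w \langle T \rangle w^{-1}= \{1\}$ if and only if the component of $w$ in $\mathcal{M}$ is a tree.
\end{itemize}
\end{prop}

We begin with a preliminary lemma.

\begin{lemma}\label{lem:Attach}
Let $G^+=G \ast_P (P \times Z)$, let $\mu : Z \to P$ be a morphism, and set $K'= \{\mu(c)c \mid c \in Z\}$. If $K \leq G$ satisfies $K \cap P= \{1\}$, then $K^+=\langle K,K' \rangle$ is the free product $K \ast K'$. Moreover, $K^+ \cap G=K$ and $K^+ \cap (P \times Z)=K'$.
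\end{lemma}

\begin{proof}
Both $K$ and $K'$ intersect $P$ trivially. So an alternating product of non-trivial elements of $K$ and $K'$ is a reduced word in the amalgam, and the three assertions follow from the normal form theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Subgroup}]
Let $x \mapsto \bar{x}$ be the isomorphism $F \to \bar{F}=\langle B \rangle$ sending $a_s$ to $b_s$. Set $(\mu_i,k_i)=(\lambda_i,g_i)$ for a right rule, and $(\mu_i,k_i)=(\bar{\lambda}_i,\bar{g}_i)$ for a left rule. In both cases, $\langle E_i \rangle$ commutes with $k_i$ and with the image of $\mu_i$. Define
$$\Delta= \{x \bar{x} \mid x \in F\}, \qquad \Delta_i= \{\mu_i(c)c \mid c \in \langle E_i \rangle\}, \qquad \sigma_i=k_ie_it_ik_i^{-1}.$$
Let $H_0$ be generated by $\Delta$ and the $\Delta_i$, and let $H$ be generated by $H_0$ and the involutions $\sigma_i$.

The group $W_0= \langle V(\Lambda) \setminus T \rangle$ is obtained from $F \times \bar{F}$ by amalgamating successively the products $P \times \langle E_i \rangle$ over $P=F$ or $P=\bar{F}$. We apply Lemma \ref{lem:Attach} at each stage, starting from $K=\Delta$. Its hypothesis is always satisfied, because the intersection of the current subgroup with $F \times \bar{F}$ remains $\Delta$. We obtain
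\begin{equation}\label{eq:H0}
H_0= \Delta \ast \Delta_1 \ast \Delta_2 \ast \cdots, \qquad H_0 \cap F= \{1\}, \qquad H_0 \cap \langle E_i \rangle = \Delta_i \cap \langle E_i \rangle= \{1\},
\end{equation}
where the last equality holds because $\mu_i$ is injective.

A \emph{pinch} in a product $x_0t_{i_1}x_1 \cdots t_{i_n}x_n$, with $x_0, \ldots, x_n \in W_0$, is an index $1 \leq l<n$ such that $i_l=i_{l+1}$ and $x_l \in \langle E_{i_l} \rangle$.

\begin{fact}\label{fact:Pinch}
If $n \geq 1$ and the product belongs to $W_0$, then it contains a pinch.
\end{fact}

Indeed, apply Lemma \ref{lem:Semidirect} with $U=V(\Lambda) \setminus T$. The graph $\widetilde{\Lambda}$ has no edges, and the component of our product in $C(\widetilde{\Lambda})$ is the word whose $l$th letter is $(x_0 \cdots x_{l-1}) \cdot t_{i_l}$. This word is trivial, so two consecutive letters coincide, which gives a pinch.

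Every element of $H$ can be written as
\begin{equation}\label{eq:Normal}
y_0 \sigma_{j_1} y_1 \cdots \sigma_{j_m}y_m, \quad \text{with } y_l \in H_0, \text{ and } y_l \neq 1 \text{ whenever } j_l=j_{l+1}.
\end{equation}
Expanding the $\sigma_j$ produces no pinch. Indeed, a pinch would give $j_l=j_{l+1}=j$ and $k_j^{-1}y_lk_je_j \in \langle E_j \rangle$, hence $y_l \in H_0 \cap \langle E_j \rangle= \{1\}$. By Fact \ref{fact:Pinch}, $H$ is the free product of $H_0$ and of the $\langle \sigma_i \rangle$, and $H \cap W_0=H_0$. In particular, (ii) holds.

Thus $H$ is the free product of the groups of order two generated by the $a_sb_s$, the $\mu_i(x)x$ for $x \in E_i$, and the $\sigma_i$. An involution of $F$ or $\bar{F}$ is conjugate in that group to a vertex. So each of these generators can be written effectively as $kzz'k^{-1}$, where $k \in F \cup \bar{F}$ and where $\{z,z'\}$ is an edge of $\Lambda$. These edges are pairwise distinct, and $k=1$ for the generators of $\Delta$. If $k= \bar{x}$ with $x \in F$, we conjugate the generator by $(x\bar{x})^{-1} \in \Delta$, which replaces $k$ with $x^{-1} \in F$. Conjugating the other free factors by elements of the free factor $\Delta$ defines an automorphism of $H$. So the resulting elements $h_1, \ldots, h_r$ have the required form and satisfy (i).

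It remains to prove (iii). We have $H_0 \mu_i(c)=H_0c^{-1}$ for $c \in \langle E_i \rangle$, and $H_0x^{-1}=H_0 \bar{x}$ for $x \in F$. Therefore, for rules of either side,
\begin{equation}\label{eq:Coset}
H_0\, \omega_i(c)=H_0\, \mu_i(c)k_i= H_0\, k_ic^{-1}.
\end{equation}
Since $\sigma_i \in H$ and since $t_i$ commutes with $\langle E_i \rangle$, it follows that
\begin{equation}\label{eq:Step}
H \omega_i(c)t_i=H \sigma_ik_ic^{-1}t_i=Hk_ie_ic^{-1}=H \omega_i(ce_i).
\end{equation}

\begin{claim}\label{claim:Paths}
Let $w,w' \in F$, and let $i_1, \ldots, i_n$ be indices, any two consecutive ones being distinct. Then $Hwt_{i_1} \cdots t_{i_n}=Hw'$ if and only if $\mathcal{M}$ contains a path from $w$ to $w'$ labelled by $i_1, \ldots, i_n$.
\end{claim}

If there is such a path, the equality follows from \eqref{eq:Step}. We prove the converse by induction on $n$, the case $n=0$ being (ii). Assume $n \geq 1$, and choose $h \in H$, written as in \eqref{eq:Normal}, such that $hwt_{i_1} \cdots t_{i_n}=w'$. By Fact \ref{fact:Pinch}, the left-hand side contains a pinch. It lies neither inside $h$ nor inside $t_{i_1} \cdots t_{i_n}$. So, setting $i=i_1$, we have $m \geq 1$, $j_m=i$, and $k_i^{-1}y_mw=c^{-1}$ for some $c \in \langle E_i \rangle$. By \eqref{eq:Coset}, $H_0w=H_0 \omega_i(c)$, hence $w= \omega_i(c)$ by \eqref{eq:H0}. Thus an edge labelled by $i$ joins $w$ to $\omega_i(ce_i)$. According to \eqref{eq:Step}, the induction hypothesis applies to this vertex and to $i_2, \ldots, i_n$. The claim is proved.

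Take $w'=w$ in Claim \ref{claim:Paths}. As $T$ has no edges, we find that $H \cap w \langle T \rangle w^{-1}$ is non-trivial if and only if $\mathcal{M}$ contains a non-empty path without backtracking from $w$ to itself. This happens exactly when the component of $w$ contains a cycle.
\end{proof}

\section{A rigid right-angled Coxeter group}\label{section:Rigid}

\begin{definition}
Let $\Theta$ be a finite simplicial graph with some distinguished vertices, called \emph{ports}. A \emph{$d$-extension} of $\Theta$ is a finite simplicial graph $\Psi$ which contains $\Theta$ as an induced subgraph, and such that:
\begin{itemize}
\item a vertex of $\Theta$ with a neighbour outside $\Theta$ is a port;
\item the ports and the vertices outside $\Theta$ have degree $\leq d$ in $\Psi$.
\end{itemize}
\end{definition}

This section is devoted to the following statement.

\begin{prop}\label{prop:Rigid}
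For all $M,d \geq 2$, there exists a finite connected graph $\Theta$ of girth $\geq 5$, with $M$ ports pairwise at distance $\geq 3$, which has the following property. For every $d$-extension $\Psi$ of $\Theta$ and every injective morphism $\rho : C(\Theta) \to C(\Psi)$, there exists $g \in C(\Psi)$ such that $\rho(v)=gvg^{-1}$ for every $v \in V(\Theta)$.
\end{prop}

\subsection{Construction}

Set $k=2^{d+1}+3M+30$. By a theorem of Erd\H{o}s \cite{Erdos}, there are finite graphs of girth $\geq 7$ which are not $(k-1)$-colourable. Let $\Theta_0$ be such a graph with the least possible number $n$ of vertices. Then deleting any vertex of $\Theta_0$ leaves a $(k-1)$-colourable graph. Consequently, $\Theta_0$ is connected, its vertices have degree $\geq k-1$, and $n \geq k$.

Let $s_i$ be the size of the sphere of radius $i$ around some vertex of $\Theta_0$. Since the girth is $\geq 7$, we have $s_2 \geq (k-2)s_1$ and $n \geq s_3 \geq (k-2)s_2$. So a ball of radius two contains at most $2s_2 \leq n/10$ vertices.

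Say that a pair of vertices of $\Theta_0$ is \emph{far} if they are at distance $\geq 3$. In the graph formed by the far pairs, all degrees are $\geq 9n/10$. By Dirac's theorem \cite{Dirac} (a graph on $n \geq 3$ vertices with all degrees $\geq n/2$ is Hamiltonian), it contains a Hamiltonian path $v_1, \ldots, v_n$. Add to this path a far pair $\{v_2,v_j\}$ with $4 \leq j \leq n-2$. The resulting graph $\Xi$ is a cycle with two tails of different lengths attached at adjacent vertices, so it has no non-trivial automorphism.

Say that a pair is \emph{good} if it is far and is not an edge of $\Xi$. Each vertex forms a good pair with all but at most $n/10+3 \leq n/5$ vertices. We define $\Theta$ by adding to $\Theta_0$, for each good pair $\{u,v\}$, a vertex $c_{uv}$ adjacent to $u$ and $v$. Because good pairs are far, $\Theta$ has girth $\geq 5$. A maximal family of pairwise disjoint good pairs misses at most $n/5$ vertices, so it contains at least $2n/5 \geq M$ pairs. We choose $M$ of them and declare the corresponding vertices $c_{uv}$ to be the ports. They are pairwise at distance $\geq 3$.

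From now on, $\Psi$ is a $d$-extension of $\Theta$, and stars and links are taken in $\Psi$.

\begin{lemma}\label{lem:Connected}
For every $x \in V(\Psi)$, the graph $\Theta \setminus \st(x)$ is connected, and it contains a neighbour of each vertex of $\Theta \cap \lk(x)$.
\end{lemma}

\begin{proof}
If $x \notin \Theta$, then $\Theta \cap \st(x)$ consists of ports, and both assertions follow from the connectedness of $\Theta_0$. Assume that $x \in \Theta$, and set $S= \Theta_0 \cap \st(x)$, so that $\#S \leq n/10$. Given distinct $u,v \in \Theta_0 \setminus S$, there exists $y \in \Theta_0 \setminus S$ forming a good pair with both of them, and the path $u,c_{uy},y,c_{yv},v$ avoids $\st(x)$. Also, every vertex $c_{uv} \neq x$ has a neighbour in $\Theta_0 \setminus S$, because $\Theta$ has no triangles or squares. This proves the first assertion. The second holds because $\Theta$ is triangle-free and all its vertices have degree $\geq 2$.
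\end{proof}

\subsection{Types and positions}

Fix an injective morphism $\rho : C(\Theta) \to C(\Psi)$. We first determine the conjugacy classes of the images of the generators. The use of clique graphs and chromatic numbers to constrain embeddings comes from \cite{KK}.

\begin{lemma}\label{lem:Types}
For every $v \in V(\Theta)$, the element $\rho(v)$ is conjugate to $v$.
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the graph whose vertices are the non-empty cliques of $\Psi$, two distinct cliques being adjacent if their union is a clique. We view $\Psi$ as the induced subgraph of $\mathcal{K}$ formed by the singletons. By Fact \ref{fact:Types}, the map $\theta$ sending $v$ to the type of $\rho(v)$ is a graph morphism $\Theta \to \mathcal{K}$.

Every vertex $K$ of $\mathcal{K} \setminus \Theta_0$ has at most $k-2$ neighbours. Indeed, if the clique $K$ contains a vertex $x \notin \Theta_0$, then $x$ has degree $\leq d$ and the neighbours of $K$ are subsets of $\st(x)$, so there are at most $2^{d+1}$ of them. Otherwise $K$ is an edge of $\Theta_0$. It lies in no triangle of $\Psi$, so it has two neighbours.

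Therefore, for each $v \in \Theta_0$, a $(k-1)$-colouring of $\Theta_0 \setminus \{v\}$ extends greedily to $\mathcal{K} \setminus \{v\}$. As $\Theta_0$ is not $(k-1)$-colourable, $\theta(\Theta_0)$ must contain $v$. This holds for every $v \in \Theta_0$, so $\theta$ restricts to a bijection of $\Theta_0$, hence to an automorphism of this finite graph.

Let $\{u,v\}$ be a good pair. The non-empty clique $\theta(c_{uv})$ lies in $\st(\theta(u)) \cap \st(\theta(v))$. Since $\{\theta(u),\theta(v)\}$ is far, this forces it to be good, and $\theta(c_{uv})=c_{\theta(u)\theta(v)}$. So $\theta$ permutes both the far pairs and the good pairs. It thus induces an automorphism of $\Xi$, and must be the identity on $\Theta_0$. Then $\theta(c_{uv})=c_{uv}$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Rigid}]
By Lemma \ref{lem:Types}, each $\rho(v)$ is the reflection along a hyperplane $J_v$ of $X(\Psi)$ labelled by $v$. Adjacent vertices of $\Theta$ give transverse hyperplanes. It suffices to prove that the carriers $N(J_v)$ pairwise intersect. Indeed, the Helly property then provides a common vertex $g$, and $\rho(v)=gvg^{-1}$ for every $v$.

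Assume that $N(J_u)$ and $N(J_v)$ are disjoint, and let $\gamma$ be a shortest path from the former to the latter.

\begin{claim}\label{claim:Separate}
Let $J$ be a hyperplane crossing $\gamma$, and $x$ its label. Then $x \in \{u,v\}$, and $J$ is transverse to $J_y$ for every neighbour $y$ of $x$ in $\Theta$.
\end{claim}

Let $S$ be the set of the $y \in V(\Theta)$ such that $J_y$ is equal or transverse to $J$. Then $S \subset \st(x)$. For $y \notin S$, the hyperplane $J_y$ lies on one side of $J$, and this side is the same for adjacent vertices. As $J$ separates $N(J_u)$ from $N(J_v)$, the vertices $u$ and $v$ lie in distinct components of $\Theta \setminus S$. But, by Lemma \ref{lem:Connected}, all the vertices of $\Theta \setminus S$ other than $x$ lie in a single component. So $x \in \{u,v\}$ and $x$ is isolated in $\Theta \setminus S$, which proves the claim.

Let $J$ and $J'$ be dual to the first and to the last edge of $\gamma$. The first edge leaves $N(J_u)$, so its label is not in $\st(u)$. By the claim, this label is $v$; in particular $u$ and $v$ are distinct and non-adjacent. Symmetrically, $J'$ is labelled by $u$. Hence $J$ and $J'$ are distinct and not transverse, and $J'$ separates $J$ from $J_v$. Now let $y$ be a neighbour of $v$ in $\Theta$. The hyperplane $J_y$ is transverse to $J_v$, and to $J$ by the claim, so it is transverse to $J'$. Therefore $y$ is adjacent to $u$. Since $v$ has at least two neighbours in $\Theta$, we have found a square in $\Theta$, a contradiction.
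\end{proof}

\section{The embedding problem in dimension three}\label{section:Embedding}

Fix a shape, and let $\Lambda$ be the corresponding graph from Section \ref{section:Subgroups}. Theorem \ref{thm:Main} will be deduced from the following reduction.

\begin{prop}\label{prop:Reduction}
There exist a finite simplicial graph $\Psi$, with $C(\Psi)$ of dimension three, and an algorithm with the following property. Given a maze $\mathcal{M}$ of the fixed shape and $u_0 \in F$, the algorithm outputs a finite graph $\Phi$ of girth $\geq 5$ such that:
\begin{itemize}
\item[(a)] if there are infinitely many $w \in u_0D_2$ whose component in $\mathcal{M}$ is a tree, then $C(\Phi)$ embeds into $C(\Psi)$;
\item[(b)] if $C(\Phi)$ embeds into $C(\Psi)$, then there is at least one such $w$.
\end{itemize}
\end{prop}

\subsection{The target}

We obtain $\Psi$ from the disjoint union of $\Lambda$ and of a graph $\Theta$ with ports, by adding the following vertices and edges. No port is used twice.
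\begin{itemize}
\item For each edge $\epsilon= \{z,z'\}$ of $\Lambda$, we add four vertices, the \emph{markers of $\epsilon$}. Two of them, $m_\epsilon$ and $m_\epsilon'$, are joined to both $z$ and $z'$. The marker $m_{\epsilon,z}$ is joined to $z$, and $m_{\epsilon,z'}$ is joined to $z'$.
\item We add one more \emph{marker} $q$, joined to all the vertices of $T$.
\item For each marker, we add two vertices joined to it, its \emph{pins}. Each pin is also joined to two ports.
\item For each $a \in A$, we join two ports to $a$, and call them the \emph{$a$-ports}.
\item We join two further ports, the \emph{sliding ports}, to both $a_3$ and $a_4$.
\end{itemize}
The number $M$ of ports needed depends only on $\Lambda$. If the ports have degree two in $\Theta$, as they do in Section \ref{section:Rigid}, then $\Psi$ is a $d$-extension of $\Theta$ for some $d$ depending only on $\Lambda$. We take for $\Theta$ the graph constructed in Section \ref{section:Rigid} for these values of $M$ and $d$.

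The only triangles of $\Psi$ are formed by an edge $\epsilon$ of $\Lambda$ together with $m_\epsilon$ or $m_\epsilon'$. So $C(\Psi)$ has dimension three. Since two ports are non-adjacent and have no common neighbour in $\Theta$, we have the following centralisers in $C(\Psi)$:
\begin{equation}\label{eq:Centralisers}
\begin{array}{l|c}
\text{pair of vertices} & \text{centraliser} \\ \hline
\text{the two $a$-ports} & \langle a \rangle \\
\text{the two sliding ports} & D_2 \\
\text{the two ports of a pin $p$} & \langle p \rangle \\
\text{the two pins of a marker $m$} & \langle m \rangle \\
m_\epsilon \text{ and } m_\epsilon', \text{ where } \epsilon= \{z,z'\} & \langle z,z' \rangle
\end{array}
\end{equation}

Apply Lemma \ref{lem:Semidirect} with $U=V(\Lambda)$, and write $C(\Psi)=C(\widetilde{\Psi}) \rtimes C(\Lambda)$. Say that a vertex $v$ of $\Psi \setminus \Lambda$ is \emph{inner} if $P_v= \{1\}$. The other vertices of $\Psi \setminus \Lambda$ are the markers, the $a$-ports and the sliding ports, and they are pairwise at distance $\geq 3$ in $\Psi \setminus \Lambda$. In particular, every edge of $\widetilde{\Psi}$ has an endpoint with an inner label. Since $g \cdot v'$ determines $g$ when $v'$ is inner, we also have:

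\begin{fact}\label{fact:Inner}
If $v'$ is inner, then the neighbours of $g \cdot v'$ in $\widetilde{\Psi}$ are the vertices $g \cdot v$, where $v$ is a neighbour of $v'$ in $\Psi \setminus \Lambda$.
\end{fact}

\begin{lemma}\label{lem:Girth}
The graph $\widetilde{\Psi}$ has girth $\geq 5$.
\end{lemma}

\begin{proof}
The graph $\Psi \setminus \Lambda$ has girth $\geq 5$. Indeed, a cycle not contained in $\Theta$ passes through a pin, and two neighbours of a pin are non-adjacent and have no other common neighbour. Labels define a graph morphism $\widetilde{\Psi} \to \Psi \setminus \Lambda$. So $\widetilde{\Psi}$ has no triangles, and a square in $\widetilde{\Psi}$ must have two opposite vertices with the same label $v$. By Fact \ref{fact:Inner}, the labels of the other two vertices are not inner. Both are adjacent to $v$, so they coincide and $v$ is inner. Thus a vertex with an inner label has two neighbours with the same label, contradicting Fact \ref{fact:Inner}.
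\end{proof}

\subsection{The source}

Given $\mathcal{M}$ and $u_0$, let $H$, $h_j$, $u_j$ and $\epsilon_j= \{z_j,z_j'\}$ be as in Proposition \ref{prop:Subgroup}. Let $Q$ be a ball centred at $1$ in the Cayley graph of $F$ which contains $u_0,u_1, \ldots, u_r$. Say that $w \in u_0D_2$ is \emph{remote} if it lies at distance $\geq 2$ from $Q$; this excludes only finitely many elements. For a remote $w$, let $\Omega_w$ be the subgraph of $\widetilde{\Psi}$ induced by the following vertices:
\begin{itemize}
\item $g \cdot v$, for $g \in Q \cup \{w\}$ and $v \in V(\Theta)$;
\item $u_j \cdot v$, for $1 \leq j \leq r$ and $v$ a marker of $\epsilon_j$ or a pin of such a marker;
\item $w \cdot v$, for $v$ equal to $q$ or to a pin of $q$.
\end{itemize}
Because the $\epsilon_j$ are pairwise distinct, each marker and each pin labels at most one vertex of $\Omega_w$. Let $\Phi_w$ be obtained from $\Omega_w$ by adding, for each $1 \leq j \leq r$, a vertex $\hat{h}_j$ adjacent exactly to $u_j \cdot m_{\epsilon_j}$ and $u_j \cdot m_{\epsilon_j}'$. These two vertices are non-adjacent and have no other common neighbour, so $\Phi_w$ has girth $\geq 5$ by Lemma \ref{lem:Girth}.

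Up to isomorphism, $\Phi_w$ does not depend on the remote element $w$. Indeed, for $g \in Q$ and $v \in V(\Theta)$, the equality $w \cdot v=g \cdot v$ holds if and only if $v$ is a sliding port and $g \in u_0D_2$. Combined with Fact \ref{fact:Inner}, this shows that $\Omega_w$ is obtained by gluing two graphs along the sliding ports $w \cdot v=u_0 \cdot v$. The first does not involve $w$. The second is a copy of the subgraph of $\Psi$ induced by $\Theta$, $q$ and the pins of $q$.

Our algorithm picks a remote element $w$ and outputs $\Phi= \Phi_w$. This graph can be computed, since equality and adjacency in $\widetilde{\Psi}$ can be tested with reduced words in $C(\Lambda)$. By Proposition \ref{prop:Subgroup}(iii), Proposition \ref{prop:Reduction} follows from the next two lemmas.

\begin{lemma}\label{lem:Sufficient}
If $w$ is remote and $H \cap w \langle T \rangle w^{-1}= \{1\}$, then $C(\Phi_w)$ embeds into $C(\Psi)$.
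\end{lemma}

\begin{proof}
Write $\Phi=\Phi_w$. The assignments $g \cdot v \mapsto gvg^{-1}$ and $\hat{h}_j \mapsto h_j$ define a morphism $\rho : C(\Phi) \to C(\Psi)$. By Proposition \ref{prop:Subgroup}(i), $\rho$ maps $\langle \hat{h}_1, \ldots, \hat{h}_r \rangle$ isomorphically onto $H$, and we identify these two groups. Lemma \ref{lem:Semidirect} gives $C(\Phi)=C(\widetilde{\Phi}) \rtimes H$. The vertices of $\widetilde{\Phi}$ are the $h \cdot \xi$ with $h \in H$ and $\xi \in V(\Omega_w)$. Here $P_\xi= \langle h_j \rangle$ if $\xi$ is $u_j \cdot m_{\epsilon_j}$ or $u_j \cdot m_{\epsilon_j}'$, and $P_\xi= \{1\}$ otherwise.

The morphism $\rho$ respects the semidirect decompositions of $C(\Phi)$ and $C(\Psi)$. On $C(\widetilde{\Phi})$, it is induced by the $H$-equivariant graph morphism
$$\iota : \widetilde{\Phi} \to \widetilde{\Psi}, \qquad h \cdot (g \cdot v) \mapsto hg \cdot v.$$
So it suffices to show that $\iota$ is an isomorphism onto an induced subgraph.

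\begin{claim}\label{claim:Stab}
Let $\xi=g \cdot v$ and $\xi'=g' \cdot v'$ be vertices of $\Omega_w$, written as in the definition of $\Omega_w$. Assume that $v'$ is either $v$ or an inner neighbour of $v$. Then $H \cap g'P_vg^{-1} \subset P_\xi$.
\end{claim}

If $v$ is not a marker, then $g'P_vg^{-1} \subset F$, and we conclude by Proposition \ref{prop:Subgroup}(ii). If $v$ is a marker, then $v'$ is $v$ or one of its pins, so $g'=g$. For $v=q$, we have $gP_vg^{-1}=w \langle T \rangle w^{-1}$, which intersects $H$ trivially by assumption. For a marker $v$ of $\epsilon_j$, the group $gP_vg^{-1}$ lies in $u_j \langle z_j,z_j' \rangle u_j^{-1}$. The latter intersects $H$ in $\langle h_j \rangle$, because finite subgroups of $H$ have order at most two. Finally, $h_j \in gP_vg^{-1}$ only if $v$ is $m_{\epsilon_j}$ or $m_{\epsilon_j}'$. This proves the claim.

Now take two vertices of $\widetilde{\Phi}$ whose images under $\iota$ are equal (resp.\ adjacent). By equivariance, we may write them as $h \cdot \xi$ and $1 \cdot \xi'$, where $\xi=g \cdot v$ and $\xi'=g' \cdot v'$, and where $v'=v$ (resp.\ $v'$ is an inner neighbour of $v$). In both cases $hg \cdot v=g' \cdot v$, using Fact \ref{fact:Inner} in the second case. So $h \in g'P_vg^{-1}$, hence $h \in P_\xi$ by Claim \ref{claim:Stab}, and $h \cdot \xi=1 \cdot \xi$. Thus $\xi$ and $\xi'$ are equal (resp.\ adjacent) in $\widetilde{\Psi}$, and so in the induced subgraph $\Omega_w$. Therefore, our two vertices are equal (resp.\ adjacent) in $\widetilde{\Phi}$.
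\end{proof}

\begin{lemma}\label{lem:Necessary}
Let $w$ be remote. If $C(\Phi_w)$ embeds into $C(\Psi)$, then there exists $w' \in u_0D_2$ such that $H \cap w' \langle T \rangle w'^{-1}= \{1\}$.
\end{lemma}

\begin{proof}
Let $\rho : C(\Phi_w) \to C(\Psi)$ be an arbitrary injective morphism. For each $g \in Q \cup \{w\}$, the vertices $g \cdot v$ with $v \in V(\Theta)$ induce a copy of $\Theta$ in $\Phi_w$. By Proposition \ref{prop:Rigid}, there exists $\gamma_g \in C(\Psi)$ such that
\begin{equation}\label{eq:Standard}
\rho(g \cdot v)= \gamma_g v \gamma_g^{-1}
\end{equation}
for every $v \in V(\Theta)$. After conjugating $\rho$, we may assume that $\gamma_1=1$.

Suppose that $g$ and $ga$ belong to $Q$, where $a \in A$. We have $g \cdot v=ga \cdot v$ for both $a$-ports $v$, so $\gamma_g^{-1}\gamma_{ga} \in \langle a \rangle$ by \eqref{eq:Centralisers}. On the other hand, $g \cdot v \neq ga \cdot v$ for $v \in V(\Theta_0)$, so the injectivity of $\rho$ gives $\gamma_g \neq \gamma_{ga}$. Hence $\gamma_{ga}= \gamma_ga$. As $Q$ is connected, $\gamma_g=g$ for every $g \in Q$. Similarly, $w \cdot v=u_0 \cdot v$ for both sliding ports $v$, so $w':=\gamma_w$ belongs to $u_0D_2$.

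Let $g \cdot p$ be a vertex of $\Omega_w$ labelled by a pin. Its image is non-trivial and commutes with $\gamma_gv\gamma_g^{-1}$ for both ports $v$ of $p$. By \eqref{eq:Centralisers}, the equality \eqref{eq:Standard} holds for $g \cdot p$. The same argument, applied to the two pins of a marker, shows that \eqref{eq:Standard} also holds for the vertices $u_j \cdot m$ and $w \cdot q$ of $\Omega_w$ labelled by markers. In particular, $\rho(w \cdot q)=w'qw'^{-1}$.

Next, $\rho(\hat{h}_j)$ commutes with $u_jm_{\epsilon_j}u_j^{-1}$ and $u_jm_{\epsilon_j}'u_j^{-1}$. By \eqref{eq:Centralisers}, the element $u_j^{-1}\rho(\hat{h}_j)u_j$ is one of $z_j$, $z_j'$ and $z_jz_j'$. It cannot be $z_j$, because $z_j$ commutes with $m_{\epsilon_j,z_j}$ whereas $\hat{h}_j$ does not commute with $u_j \cdot m_{\epsilon_j,z_j}$. For the same reason, it cannot be $z_j'$. Therefore $\rho(\hat{h}_j)=h_j$ for every $j$.

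Finally, $w \cdot q$ is adjacent to none of the $\hat{h}_j$, so it commutes with no non-trivial element of $\langle \hat{h}_1, \ldots, \hat{h}_r \rangle$. As $\rho$ is injective, $w'qw'^{-1}$ commutes with no non-trivial element of $H$. But it commutes with $w' \langle T \rangle w'^{-1}$, so this subgroup intersects $H$ trivially.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Apply Proposition \ref{prop:Reduction} to the common shape of the mazes $\mathcal{M}_\nu$ from Proposition \ref{prop:Mazes}. We obtain a graph $\Psi$ and a computable sequence of graphs $(\Phi_\nu)$ of girth $\geq 5$ such that
$$C(\Phi_\nu) \text{ embeds into } C(\Psi) \quad \Longleftrightarrow \quad \varphi_\nu \text{ is not total}.$$
The set of the $\nu$ such that $\varphi_\nu$ is not total is $\Sigma^0_2$-complete under many-one reductions \cite[Chapter IV]{Soare}. So our problem is $\Sigma^0_2$-hard, and in particular undecidable. It belongs to $\Sigma^0_2$ because the word problem is uniformly solvable in right-angled Coxeter groups. Indeed, $C(\Phi)$ embeds into $C(\Psi)$ if and only if there exists a tuple of words satisfying the relations of $C(\Phi)$ such that every word which is non-trivial in $C(\Phi)$ has a non-trivial image.
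\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Dim}]
If $p \geq 2$ and $q \geq 3$, Theorem \ref{thm:Main} applies. If $q \leq 2$, the target does not contain $(\Z/2\Z)^3$. So the answer is negative when the graph of the source contains a triangle, and is given by \cite[Theorem 1.1]{Gen} otherwise.

If $p=1$, the source is a free product of $n$ copies of $\Z/2\Z$, and we may assume $n \geq 1$. Let $C(\Gamma)$ be the target. For $n=1$, there is an embedding if and only if $\Gamma$ is non-empty; for $n=2$, if and only if $\Gamma$ is not complete. For $n \geq 3$, there is one if and only if some vertex $v$ has two distinct vertices $x,y$ outside its star. Indeed, in this case $v$, $xvx$ and $yvy$ generate a free product of three copies of $\Z/2\Z$, which contains the source. Otherwise, $C(\Gamma)$ is a direct product of groups of order two and of infinite dihedral groups, hence virtually abelian.
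\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Radius}]
Assume that $R$ exists. Given $\Phi$, list the finitely many morphisms sending the generators into the ball of radius $R(\#V(\Phi))$, and search for a non-trivial element in the kernel of each. The search terminates if and only if $C(\Phi)$ does not embed into $C(\Psi)$. So the problem of Theorem \ref{thm:Main} would belong to $\Pi^0_1$, which is impossible for a $\Sigma^0_2$-complete problem.
\end{proof}

\section{Concluding remarks and open problems}\label{section:Q}

Our results do not address finite-index embeddings. Their existence is semi-decidable in every dimension, since one can enumerate presentations of the finite-index subgroups of the target and search for an isomorphism. So the finite-index problem cannot be $\Sigma^0_2$-complete, and the algorithms of \cite{DL,Gen} might extend.

\begin{question}
Is there an algorithm deciding whether a right-angled Coxeter group is isomorphic to a finite-index subgroup of another one, in arbitrary dimension?
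\end{question}

The sources in Theorem \ref{thm:Main} are hyperbolic, but the target is not: Section \ref{section:Subgroups} relies on the direct product $F \times \bar{F}$.

\begin{question}
Is the embedding problem solvable among hyperbolic right-angled Coxeter groups?
\end{question}

Finally, torsion is essential in the proof of Lemma \ref{lem:Necessary}, where an element is determined by the fact that it is a non-trivial element of a group of order two. In a right-angled Artin group, such an argument would determine the element only up to a power. So our construction leaves open the following well-known question.

\begin{question}
Is the embedding problem solvable among right-angled Artin groups?
\end{question}

\end{document}
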